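\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,enumerate}
\title{Generic noise restores Peano's theorem in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}
\newcommand\titre[1]{{\bf(#1)}}
\newcommand\preuv[1]{\par\medskip\noindent{\bf #1.}\ }
\newcommand\fin{\hfill$\Box$\par\medskip}
\newcommand\step[1]{\par\medskip{\em #1}}
\newcommand\E{\mathbf{E}}
\renewcommand\P{\mathrm{P}}
\newcommand\R{\mathbb R}
\newcommand\LL{\mathbb L}
\newcommand\GG{\mathcal G}
\newcommand\PP{\mathcal P}
\newcommand\KK{\mathcal K}
\newcommand\one[1]{\mathbf 1_{\{#1\}}}
\newcommand\rr{\widetilde r}
\newcommand\HF{{\rm(HF$_\omega$)}}

\begin{document}
\maketitle

\begin{abstract}
We prove that the stochastic differential inclusion
$$dX_t\in F(t,X_t)\,dt+G(X_t)\,dW_t$$
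in an infinite dimensional Hilbert space has weak solutions for most continuous coefficients $G$, without any monotonicity or Osgood type assumption on $F$ and without a compact semigroup. Given any modulus of continuity, a Baire generic $G$ yields existence simultaneously for all drifts with this modulus and all initial laws. In particular, a single arbitrarily small noise gives solutions to all equations with a bounded H\"older drift, although the deterministic equation may have none. Additive and Lipschitz noises never have this effect: with such a noise, Peano's theorem holds for a semilinear equation only if the semigroup is compact.
\end{abstract}

\section{Introduction}
In an infinite dimensional space, continuity of $f$ does not ensure that the equation
\begin{equation}\label{eq:ode}
x'=f(t,x),\qquad x(0)=x_0,
\end{equation}
has a local solution. Dieudonn\'e \cite{Die} gave a counterexample in $c_0$, Yorke \cite{Yor} in a Hilbert space, and Godunov \cite{God} in every infinite dimensional Banach space. In a Hilbert space, $f$ can even be H\"older continuous, see \cite{Shk}.

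Existence theorems therefore carry a further hypothesis. A classical one is
\begin{equation}\label{eq:kamke}
\chi(f(t,B))\le \omega(\chi(B)),
\end{equation}
where $\chi$ is a measure of noncompactness and $\omega$ is a {\em uniqueness function}, for instance one which satisfies Osgood's condition $\int_{0+}dr/\omega(r)=\infty$ (see \cite{AKPRS}). For the semilinear equation $x'=Ax+f(t,x)$, one may assume instead, with Pazy \cite{Paz}, that $A$ generates a compact semigroup.

The theory of the stochastic inclusion
\begin{equation}\label{eq:sei}
dX_t\in AX_t\,dt+F(t,X_t)\,dt+G(t,X_t)\,dW_t
\end{equation}
has developed along the same lines. Da Prato and Frankowska \cite{DF} solved it for Lipschitz multifunctions. Jakubowski, Kamenski\u\i\ and Raynaud de Fitte \cite{JKR}, whose paper is our starting point, obtained weak solutions when the Lipschitz bound is replaced by a uniqueness function. For equations with a compact semigroup, continuity of the coefficients is enough, by a theorem of G\k{a}tarek and Go\l dys \cite{GG}. An approach through the weak topology is given in \cite{ABC}.

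Noise is also known to compensate for a rough drift, see \cite{CMG,DFPR} and the recent work \cite{ABGS}. In these results, however, the noise acts together with a compact semigroup. When $A=0$, it must be of trace class, Girsanov's theorem does not apply to a general drift, and existence may fail (see the survey \cite{Bog}). This leaves a basic question: {\em can noise alone replace the additional hypothesis in Peano's theorem?}

We show that it can, and that this is the typical situation. Let $\omega$ be an {\em arbitrary} modulus of continuity. We consider a Banach space of continuous noise coefficients which contains all bounded uniformly continuous ones. For every $G$ in a dense $G_\delta$ subset of this space, the problem
\begin{equation}\label{eq:main}
dX_t\in F(t,X_t)\,dt+G(X_t)\,dW_t
\end{equation}
has a weak solution for {\em every} $F$ which satisfies \eqref{eq:kamke} and the usual measurability, semicontinuity and growth conditions (Theorem \ref{theo:main}). To our knowledge, no single noise was known before to give existence for all bounded H\"older drifts of a given exponent less than $1$. Generic well-posedness results such as those of Lasota and Yorke \cite{LY} and Heunis \cite{Heu} are of another kind, since there the drift itself is generic. Here the noise is chosen first, and no drift is excluded.

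We also prove that regular noise is of no help. If the semigroup is not compact and the noise is additive or Lipschitz, some drift which is H\"older of every order less than $1$ admits no local solution (Theorem \ref{theo:neg}). For Lipschitz noise, the compactness assumption of \cite{GG} is thus necessary as well as sufficient.

The mechanism behind the first result is the following. Approximate solutions can fail to converge only by sending part of their norm to coordinates of higher and higher index. Suppose that the noise multiplies all the coordinates after some index $k$ by one and the same factor. It then does not increase the mean norm of any later tail. Suppose also that it keeps a constant size when this tail is small. The tail then behaves like a sticky Brownian motion and is almost zero most of the time. So the drift is nearly always evaluated close to a finite dimensional subspace, where it cannot feed the remote coordinates. The main difficulty is that $k$ must be read off the current state, and must not change while the tail fluctuates. To this end, a second component of the noise marks the $k$th coordinate by making it large. The use of nonlinear It\^o noise to prevent a singularity is familiar for blow-up \cite{AMR,BMX}; here it prevents a loss of compactness. As in \cite{JKR}, tightness is obtained by approximation with tight families.

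These results have limits. The modulus $\omega$ is arbitrary, but it is fixed before the noise. The positive result covers $A=0$ and, with a time dependent noise, generators of groups, whereas \cite{JKR} allows every semigroup and a multivalued noise coefficient.

\section{Formulation of the problem, statement of the results}
\subsection*{Notations}
We fix $T\in(0,\infty)$ and two infinite dimensional separable real Hilbert spaces $H$ and $U$, with orthonormal bases $(e_k)_{k\ge1}$ and $(e'_k)_{k\ge1}$ and norms $|\cdot|$. The letter $W$ stands for a cylindrical Wiener process on $U$. Stochastic bases satisfy the usual conditions. For $x\in H$ we put
$$x_k=\langle x,e_k\rangle,\qquad \pi_kx=\sum_{i\ge k}x_ie_i,\qquad r_k(x)=|\pi_kx|.$$
The space of Hilbert--Schmidt operators from $U$ to $H$ is $\LL$, with norm $\|\cdot\|$, and $h\otimes u$ is the operator $\langle u,\cdot\rangle h$. We write $\Pi_N$ for the orthogonal projection of $\LL$ onto the span of the $e_i\otimes e'_l$, $i,l\le N$.

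\subsection*{Measures of noncompactness}
For a bounded set $B$, let $\chi(B)$ be the infimum of the $r>0$ such that finitely many balls of radius $r$ cover $B$. In $H$ and in $\LL$ respectively,
\begin{equation}\label{eq:chi}
\chi(B)=\lim_{k}\sup_{x\in B}r_k(x),\qquad \chi(B)=\lim_N\sup_{\Phi\in B}\|\Phi-\Pi_N\Phi\|.
\end{equation}
A {\em modulus} is a continuous nondecreasing function $\omega:\R_+\to\R_+$ with $\omega(0)=0$.

\subsection*{The space of noise coefficients}
Let $\GG$ be the space of bounded continuous mappings $G:H\to\LL$ such that
$$\lim_{\delta\to0}\ \sup\{\chi(G(B));\ B\text{ bounded},\ \chi(B)\le\delta\}=0.$$
It is a Banach space for the norm $\|G\|_\infty=\sup_x\|G(x)\|$. It contains all bounded uniformly continuous mappings, and all bounded continuous mappings which send balls to relatively compact sets.

\subsection*{Hypothesis}
Given a modulus $\omega$, we consider the following hypothesis.
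\begin{list}{}{\leftmargin 4em\labelwidth 3.5em}
\item[\HF] $F$ is a measurable multifunction on $[0,T]\times H$ whose values are nonempty compact convex subsets of $H$, and:
\begin{enumerate}[$(i)$]
\item $F(t,\cdot)$ is upper semicontinuous for each $t$;
\item there is a constant $c$ such that $|y|\le c(1+|x|)$ whenever $y\in F(t,x)$;
\item for each ball of $H$ there is a constant $c'$ such that $\chi(F(t,B))\le c'\omega(\chi(B))$ for all $t$ and all subsets $B$ of this ball.
\end{enumerate}
\end{list}
Conditions $(i)$ and $(iii)$ hold if, on each ball, the Hausdorff distance between $F(t,x)$ and $F(t,y)$ is at most $c'\omega(|x-y|)$. Nothing is assumed about the rate at which $\omega$ tends to $0$.

\subsection*{Weak solutions}
A {\em weak solution} to \eqref{eq:main} consists of a stochastic basis, a cylindrical Wiener process $W$, a continuous adapted process $X$ and a predictable process $f$ such that $f_t\in F(t,X_t)$, $dt\otimes\P$-a.e., and
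$$X_t=X_0+\int_0^tf_s\,ds+\int_0^tG(X_s)\,dW_s\qquad(0\le t\le T).$$
When $A$ generates a $C_0$-semigroup $S$, {\em weak mild solutions} to \eqref{eq:sei} are defined in the same way by the variation of constants formula.

\subsection*{Main results and corollaries}
All proofs are given in Section \ref{sect:proofs}.

\begin{theo}\label{theo:main}\titre{Main result}
For every modulus $\omega$ there is a dense $G_\delta$ subset $\GG_\omega$ of $\GG$ with the following property. If $G\in\GG_\omega$, then, for every $F$ satisfying \HF\ and every initial law, \eqref{eq:main} has a weak solution on $[0,T]$.
\end{theo}

\begin{cor}\label{cor:holder}\titre{One small noise for all H\"older drifts}
Let $\Sigma:H\to\LL$ be bounded and uniformly continuous, for instance $\Sigma=0$, and let $\epsilon>0$. There is a continuous $G$ with $\|G-\Sigma\|_\infty<\epsilon$ such that
$$dX_t=F(X_t)\,dt+G(X_t)\,dW_t$$
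has a weak solution for every initial law and every $F:H\to H$ which has linear growth and is H\"older continuous, of any exponent, on each ball.
\end{cor}

\begin{cor}\label{cor:group}\titre{Generators of groups}
Assume that $A$ generates a $C_0$-group $S$, and let $\omega$ be a modulus. For all $G$ in a dense $G_\delta$ subset of $\GG$, the inclusion \eqref{eq:sei} with the noise coefficient $S(t)G(S(-t)x)$ has a weak mild solution for every $F$ satisfying \HF\ and every initial law.
\end{cor}

In the next statement, the process $Z$ accounts for the initial condition and for an arbitrary additive noise. For example, $Z_t$ may be $S(t)x_0$ plus any continuous Ornstein--Uhlenbeck process driven by cylindrical noise.

\begin{theo}\label{theo:neg}\titre{Additive and Lipschitz noises}
Let $S$ be a $C_0$-semigroup on $H$ such that $S(t)$ is not compact for some $t>0$. Let $G:H\to\LL$ be Lipschitz and let $\mu$ be a probability on $C([0,T];H)$. There is a bounded continuous $F:[0,T]\times H\to H$ with
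\begin{equation}\label{eq:loglip}
|F(t,x)-F(t,y)|\le c\,|x-y|\log^2|x-y|\qquad(0<|x-y|\le1/2)
\end{equation}
for which there is no local solution, in the following sense. On any stochastic basis, let $X$ and $Z$ be continuous adapted processes, $Z$ having law $\mu$, and let $\zeta\le T$ be a stopping time. If, for each $t$,
\begin{equation}\label{eq:local}
X_t=Z_t+\int_0^tS(t-s)F(s,X_s)\,ds+\int_0^tS(t-s)G(X_s)\,dW_s
\end{equation}
a.s.\ on $\{t\le\zeta\}$, then $\zeta=0$ a.s.
\end{theo}

\begin{cor}\label{cor:iff}\titre{Compactness of the semigroup is necessary}
Let $A$ generate a $C_0$-semigroup $S$, let $G:H\to\LL$ be Lipschitz and let $x_0\in H$. The problem
$$dX_t=AX_t\,dt+F(t,X_t)\,dt+G(X_t)\,dW_t,\qquad X_0=x_0,$$
has a weak mild solution for every bounded continuous $F$ if and only if $S(t)$ is compact for every $t>0$.
\end{cor}
For $G=0$, this gives the converse of Pazy's theorem in Hilbert spaces.

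\section{Preliminary results}
A modulus $\omega$ is fixed in this section.

\subsection*{Approximating solutions}
Let $G\in\GG$, let $F$ satisfy \HF, and let $\xi$ be an initial condition. For each $m\ge1$, choose countably many open balls, with centres $z_{m,i}$ and radii at most $1/m$, such that $\|G-G(z_{m,i})\|\le1/m$ on the $i$th ball and the concentric balls of half the radius cover $H$. Let $h_{m,i}:H\to[0,1]$ be Lipschitz, equal to $1$ on the $i$th half ball and to $0$ outside the $i$th ball. Let $\phi_{m,i}$ be a measurable selection of $F(\cdot,z_{m,i})$. Put
$$\lambda_{m,i}=h_{m,i}\prod_{l<i}(1-h_{m,l}),\quad
F_m(t,x)=\sum_i\lambda_{m,i}(x)\phi_{m,i}(t),\quad
G_m=\sum_i\lambda_{m,i}G(z_{m,i}).$$
The $\lambda_{m,i}$ form a partition of unity, and $\|G_m-G\|_\infty\le1/m$.

On the union $O_l$ of the first $l$ half balls, these sums reduce to their first $l$ terms, which are globally Lipschitz in $x$. Hence the equation
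$$dX^m_t=F_m(t,X^m_t)\,dt+G_m(X^m_t)\,dW_t,\qquad X^m_0=\xi,$$
can be solved up to the supremum of the exit times from the $O_l$. By linear growth, the path has a limit at that time. Its closure is then compact, thus contained in some $O_l$. So the solution exists on $[0,T]$, and Gronwall's lemma gives
\begin{equation}\label{eq:bounded}
\lim_{L\to\infty}\sup_m\P\Bigl(\sup_t|X^m_t|\ge L\Bigr)=0.
\end{equation}
Any sequence $(X^m)$ obtained in this way is called an {\em approximating sequence} for $(F,G)$.

Say that $F$ is {\em of size $(L,j)$} if, on the closed ball of centre $0$ and radius $L+1$, its values are bounded by $j$ and $(iii)$ holds with $c'=j$. For an integer $j\ge1$, let $\PP_j$ be the set of those $G\in\GG$ which have the following property: for every $L$, every $F$ of size $(L,j)$ satisfying \HF\ and every approximating sequence for $(F,G)$, there is an $n$ such that
\begin{equation}\label{eq:Pj}
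\limsup_m\P\Bigl(\sup_t|X^m_t|<L,\ \sup_tr_n(X^m_t)>1/j\Bigr)\le1/j.
\end{equation}

\begin{lem}\label{lem:limit}\titre{A sufficient condition for existence}
If $G\in\bigcap_j\PP_j$, then \eqref{eq:main} has a weak solution for every $F$ satisfying \HF\ and every initial law.
\end{lem}
\preuv{Proof}
Let $(X^m)$ be an approximating sequence and let $\epsilon>0$. For each $L$, the drift is of size $(L,j)$ for all large $j$. So \eqref{eq:bounded} and \eqref{eq:Pj} provide an $n$ such that $\P(\sup_tr_n(X^m_t)>\epsilon)\le\epsilon$ for all large $m$. After increasing $n$, this holds for all $m$. The finite dimensional processes $X^m-\pi_nX^m$ are tight, by \eqref{eq:bounded} and Kolmogorov's criterion. Thus the laws of the $X^m$ are totally bounded for the Prokhorov distance, and $(X^m)$ is tight in $C([0,T];H)$.

View $W$ as the sequence of its coordinates. Passing to a subsequence and using Skorokhod's representation, we may assume that $(X^m,W^m)\to(X,W)$ a.s., where each $(X^m,W^m)$ has the law of the original pair. The increments of $W$ after time $t$ are independent of $(X,W)|_{[0,t]}$, because independence passes to the limit. So $W$ is a cylindrical Wiener process for the augmented filtration of $(X,W)$.

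Since $G$ is bounded and continuous and $(X^m)$ is tight, the integral $\int_0^tG_m(X^m_s)\,dW^m_s$ is approximated in $L^2$, uniformly for large $m$, by Riemann sums of $\Pi_NG(X^m)$. These sums are continuous functions of $(X^m,W^m)$. It follows that
$$\int_0^tF_m(s,X^m_s)\,ds\ \longrightarrow\ V_t:=X_t-X_0-\int_0^tG(X_s)\,dW_s$$
in probability. Along a further subsequence, the convergence holds a.s.\ for all rational $t$.

Fix an outcome for which these convergences hold. The functions $F_m(\cdot,X^m)$ are uniformly bounded. Hence $V$ is Lipschitz and they converge weakly to $V'$ in $L^2(0,T;H)$. By upper semicontinuity and convexity, the distance from $F_m(t,X^m_t)$ to $F(t,X_t)$ tends to $0$ for every $t$. Mazur's lemma gives $V'_t\in F(t,X_t)$ for a.e.\ $t$. Finally, left difference quotients provide a predictable version of $V'$.
\fin

\subsection*{Coefficients of locally finite rank}
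\begin{lem}\label{lem:base}
Let $G\in\GG$ and $a\in(0,1]$. There exist a continuous $G_0:H\to\LL$ with $\|G_0-G\|_\infty\le a$, a number $\delta>0$, and smooth functions $200=b_1\ge b_2\ge\dots\ge0$ on $H$, whose derivatives of orders $1$, $2$ and $3$ are bounded uniformly in the index, such that:
\begin{enumerate}[$(a)$]
\item if $b_{k+1}(x)<200$, then $\pi_kG_0(x)=0$ and $G_0(x)e'_i=0$ for all $i\ge k$;
\item for all $L$ and $n$, the function $b_k$ vanishes on $\{|x|\le L,\ r_n(x)\le\delta/2\}$ when $k$ is large.
\end{enumerate}
\end{lem}
\preuv{Proof}
Choose $\delta$ such that $\chi(B)\le2\delta$ implies $\chi(G(B))<a$. Put $q_n(x)=r_n(x)^2+|x|^2/n^2$. The set $\{q_n\le4\delta^2\}$ is bounded, and its measure of noncompactness is at most $2\delta$. By \eqref{eq:chi}, there are integers $N_1<N_2<\cdots$ such that $\|G-\Pi_{N_n}G\|\le a$ on this set.

Let $\beta:\R\to[0,1]$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. Put $\mu_0=0$ and $\mu_n=1-\beta(q_n/4\delta^2)$. This sequence is nondecreasing and, near each point, equal to $1$ for large $n$. Set
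$$G_0=\sum_{n\ge1}(\mu_n-\mu_{n-1})\Pi_{N_n}G.$$
Then $G_0$ is continuous, $\|G_0-G\|_\infty\le a$, and $G_0=\Pi_{N_n}G_0$ on $\{q_n<\delta^2\}$.

Put $b_{k+1}=200\,\beta(q_n/\delta^2)$, where $n$ is the largest integer such that $N_n<k$, and $b_{k+1}=200$ if there is no such integer. Properties $(a)$ and $(b)$ follow. The bounds on the derivatives come from $|Dq_n|^2\le8q_n$ and $\|D^2q_n\|\le4$.
\fin

\subsection*{Construction of the noise}
Fix $G\in\GG$, $a\in(0,1]$ and $j\ge1$, and take $G_0$, $\delta$, $b_k$ from Lemma \ref{lem:base}. We use four positive parameters $R,\eta,\tau,\epsilon$, to be chosen in this order, and we put $\ell=R/400$. We require
$$R\le\min(\delta,1/j),\quad R\sup_{k,x}|Db_k(x)|\le1/11,\quad\eta\le\ell,\quad\tau\le10^{-3},\quad\epsilon\le1.$$
{\em Constants denoted by $C$ depend only on $\omega,T,G,a,j$ and on the objects of Lemma \ref{lem:base}. Constants denoted by $K$ may also depend on $R$ and $\eta$, but not on $\tau$ or $\epsilon$.}

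Put
$$\rr_k=(r_k^2+\eta^6)^{1/2},\qquad\rho_k=\rr_k/R+b_k.$$
The function $\rr_k$ is smooth and convex, and
\begin{equation}\label{eq:rr}
|D\rr_k|\le1,\qquad\|D^2\rr_k\|\le\eta^{-3},\qquad
D^2\rr_k(x)[\pi_kx,\pi_kx]=r_k^2\eta^6/\rr_k^{\,3}\le\eta^3.
\end{equation}
The sequence $\rho_k(x)$ decreases from $\rho_1(x)\ge200$ to $\eta^3/R$.

We need four functions of a real variable. For $\rho\ge0$, let
$$\varphi(\rho)=\rho+1-e^{-\rho},\qquad\psi(\rho)=3\,((1-\rho)^+)^3,$$
so that $1\le\varphi'\le2$, $-9\le\psi'\le0$ and $0\le\psi''\le18$. Let $\gamma$ be an even function, nondecreasing on $\R_+$, smooth away from $0$ and constant on $[3,\infty)$, such that
$$\gamma(u)=30(|u|+u^2)\ \text{ for }|u|\le2,\qquad\sup\gamma\le180+10^{-5}.$$
Let $\kappa:\R\to[0,1]$ be continuous, with $\kappa(u)=1$ for $|u|\le2-10^{-5}$ and $\kappa(u)=0$ for $|u|\ge2$. The numerical values matter only through the inequalities checked below.

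The {\em score} of the index $k$ at the point $x$ is
\begin{equation}\label{eq:score}
s_k(x)=\varphi(\rho_{k+1}(x))+\psi(\rho_k(x))-\gamma(x_k/R).
\end{equation}
The noise will act through the index of lowest score. The first term favours a small tail after $k$, the second prevents $k$ from being needlessly large, and the third favours an index which is already marked by a large coordinate.

There is always a $k$ with $\rho_k\ge1>\rho_{k+1}$, and for it $s_k\le\varphi(1)<1.7$. On the other hand, since $|x_k|/R\le\rho_k$,
\begin{equation}\label{eq:excluded}
\rho_k\le0.01\quad\Longrightarrow\quad s_k\ge\psi(0.01)-\gamma(0.01)>2.
\end{equation}
By Lemma \ref{lem:base}$(b)$, each point has a neighbourhood on which $\rho_k\le0.01$ for all large $k$. So $s=\min_ks_k$ is locally the minimum of finitely many scores, and $-181\le s<1.7$. We write $k(x)$ for the smallest minimizer.

To obtain a continuous coefficient, we share the noise between indices whose scores are almost tied. Put $\tau_{kl}=2^{-k-l}\tau$ and
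$$\widetilde w_k=\inf_{l\ne k}\ \min\Bigl\{1,\Bigl(1-\frac{s_k-s_l}{\tau_{kl}}\Bigr)^+\Bigr\},\qquad
w_k=\widetilde w_k\Big/\sum_l\widetilde w_l.$$
By \eqref{eq:excluded}, the infimum and the sum locally involve only finitely many indices. Moreover $\widetilde w_{k(x)}(x)=1$. Thus $(w_k)$ is a continuous, locally finite partition of unity, and $k(x)$ has the largest weight at $x$. We call $k$ {\em active} at $x$ if $w_k(x)>0$. This implies $s_k<s_l+\tau_{kl}$ for all $l\ne k$, and in particular $s_k<s+\tau<2$.

With $v_k(x)=\pi_{k+1}x/\max(r_{k+1}(x),\eta)$, we define
\begin{equation}\label{eq:Gstar}
G^*(x)=G_0(x)+a\sum_k\sqrt{w_k(x)}\,\Bigl(\kappa(x_k/R)\,e_k\otimes e'_{2k}+v_k(x)\otimes e'_{2k+1}\Bigr).
\end{equation}
This mapping is continuous, and $\|G^*-G\|_\infty\le3a$.

\begin{lem}\label{lem:structure}\titre{Structure of $G^*$}
\begin{enumerate}[$(a)$]
\item If $k$ is active at $x$, then $\rho_{k+1}(x)\le183$, $\pi_kG_0(x)=0$, and $G_0(x)e'_i=0$ for $i\ge k$.
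\item For all $L$ and $n$, there is an $n'\ge n$ such that every index which is active at a point of $\{|x|\le L,\ r_n(x)\le2\ell\}$ is less than $n'$.
\item If all indices active at $x$ are less than $N$, then $\pi_NG^*(x)=\pi_Nx\otimes\Lambda(x)$, with $|\Lambda(x)|\le1/\eta$.
\item $G^*\in\GG$.
\item Let $I(x)$ be the set of active indices $l$ such that $\kappa(x_l/R)=1$ and $|s_l(x)-s_k(x)|<\tau_{kl}$ for some $k\ne l$. Then
$$1-w_{k(x)}(x)\le\sum_{l\in I(x)}w_l(x).$$
\end{enumerate}
\end{lem}
\preuv{Proof}
$(a)$ We have $\rho_{k+1}\le\varphi(\rho_{k+1})\le s_k+\sup\gamma\le183$. Hence $b_{k+1}<200$, and Lemma \ref{lem:base}$(a)$ applies.

$(b)$ For large $n'$, we have $b_{n'}=0$ and $\rr_{n'}\le3\ell$ on this set. Thus $\rho_k\le0.01$ there for all $k\ge n'$, and we use \eqref{eq:excluded}.

$(c)$ For an active $k$, we have $\pi_NG_0(x)=0$, $\pi_Ne_k=0$ and $\pi_N\pi_{k+1}=\pi_N$. So the formula holds with $\Lambda=a\sum_k\sqrt{w_k}\,e'_{2k+1}/\max(r_{k+1},\eta)$.

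$(d)$ Let $B$ be bounded, with $\chi(B)<2\ell$. By $(b)$, the indices active on $B$ are bounded. By $(a)$ and $(c)$, for large $N$ we have $\|G^*-\Pi_NG^*\|\le r_{N+1}/\eta$ on $B$. Thus $\chi(G^*(B))\le\chi(B)/\eta$.

$(e)$ Suppose that $k<l$ are both active and that $\kappa(x_l/R)<1$. Then $|x_l|>(2-10^{-5})R$. It follows that $\psi(\rho_l)=0$ and that $\gamma(x_l/R)-\gamma(x_k/R)\ge-151\cdot10^{-5}$. Since $\rr_l^{\,2}=x_l^2+\rr_{l+1}^{\,2}$ and $\rr_{l+1}\le183R$, we also have
$$\varphi(\rho_{k+1})-\varphi(\rho_{l+1})\ge\rho_l-\rho_{l+1}\ge\sqrt{1+183^2}-183>1/367.$$
Hence $s_k-s_l>1/367-151\cdot10^{-5}>\tau$, which is impossible for an active $k$. So $\kappa(x_l/R)=1$ for all active $l$ except perhaps the smallest.

If only one index is active, there is nothing to prove. Otherwise, every active $l\ne k(x)$ satisfies $|s_l-s_{k(x)}|<\tau_{k(x)l}$. Therefore $I(x)$ contains all active indices, including $k(x)$, with at most one exception. The weight of the exception is at most $w_{k(x)}(x)$.
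\fin

\subsection*{Occupation times}
In the next two lemmas, $\zeta\le T$ is a stopping time and $X$ is a continuous adapted process such that, on $[0,\zeta]$,
\begin{equation}\label{eq:ito}
dX_t=f_t\,dt+g_t\,dW_t,\qquad|f_t|\le j,\qquad\|g_t-G^*(X_t)\|\le\epsilon,
\end{equation}
where $f$ and $g$ are predictable.

Write $\gamma(u)=30|u|+\gamma_1(u)$ and $s_k(x)=\widehat s_k(x)-30|x_k|/R$. The function $\widehat s_k$ has a uniformly continuous second derivative, with $|D\widehat s_k|\le C/R$ and $\|D^2\widehat s_k\|\le K$. Put $Ds_k=D\widehat s_k-30\,\mathrm{sgn}(x_k)e_k/R$, where $\mathrm{sgn}(0)=-1$. The formulas of It\^o and Tanaka (see \cite{DZ} and \cite[Chapter VI]{RY}) give
\begin{equation}\label{eq:dsk}
ds_k(X)=\langle Ds_k,f\,dt+g\,dW\rangle+\frac12\sum_iD^2\widehat s_k[ge'_i,ge'_i]\,dt-\frac{30}R\,dL^k,
\end{equation}
where $L^k$ is the local time of $\langle X,e_k\rangle$ at $0$.

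Recall also that, for a continuous semimartingale $Y$ with integrable martingale part, Tanaka's formula bounds the expected local time at any level by $\E|Y_\zeta-Y_0|$ plus the expected variation of the finite variation part. In particular $\E L^k_\zeta\le C$.

\begin{lem}\label{lem:ties}\titre{Ties take little time}
Under \eqref{eq:ito},
$$\E\int_0^\zeta\bigl(1-w_{k(X_t)}(X_t)\bigr)\,dt\le K(\tau+\epsilon).$$
\end{lem}
\preuv{Proof}
For $k\ne l$, let $Y^{kl}=s_l(X)-s_k(X)$ and let $q^{kl}_t=d\langle Y^{kl}\rangle_t/dt$. By \eqref{eq:dsk}, the expected local times of $Y^{kl}$ are bounded by $K$, uniformly in $k$, $l$ and the level. The occupation times formula yields
\begin{equation}\label{eq:occupation}
\E\int_0^\zeta\one{|Y^{kl}_t|<\tau_{kl}}\,q^{kl}_t\,dt\le K\tau_{kl}.
\end{equation}

Let $p_t=g_t-G^*(X_t)$, let $l\in I(X_t)$ and let $k\ne l$. By Lemma \ref{lem:structure}$(a)$,
$$g_te'_{2l}=a\sqrt{w_l}\,e_l+p_te'_{2l}.$$
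Since $|D\rho_k|\le12/(11R)$, the sum of the first two terms in \eqref{eq:score} has a gradient of norm at most $12/R$. Since $|\gamma'|\ge30$ on $[-2,2]$, we get $|\langle Ds_l-Ds_k,e_l\rangle|\ge(30-24)/R$. Therefore
$$\sqrt{q^{kl}_t}\ge|\langle Ds_l-Ds_k,g_te'_{2l}\rangle|\ge\frac{6a}R\sqrt{w_l}-K|p_te'_{2l}|,$$
and so $w_l\le Kq^{kl}_t+K|p_te'_{2l}|^2$. For each $l\in I(X_t)$, we use this with an index $k$ such that $|Y^{kl}_t|<\tau_{kl}$. Summing over $l$, we obtain
$$\sum_{l\in I(X_t)}w_l(X_t)\le K\sum_{k\ne l}\one{|Y^{kl}_t|<\tau_{kl}}\,q^{kl}_t+K\epsilon^2.$$
We conclude by \eqref{eq:occupation} and Lemma \ref{lem:structure}$(e)$, because $\sum_{k,l}\tau_{kl}=\tau$.
\fin

The next estimate is the key to Theorem \ref{theo:main}. What matters is that its first term does not depend on $\eta$.

\begin{lem}\label{lem:stick}\titre{The process sticks to finite dimensional subspaces}
Under \eqref{eq:ito},
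$$\E\int_0^\zeta\one{r_{k(X_t)+1}(X_t)\ge\eta}\,dt\le CR+K(\tau+\epsilon).$$
\end{lem}
\preuv{Proof}
Fix $x$ and let $k=k(x)$. We first estimate $B=D^2\widehat s_k(x)$ in the directions of the noise.

If $h$ is in the range of $G_0(x)$, then $\pi_kh=0$. So $x_k$, $r_k$ and $r_{k+1}$ are constant along $h$, only $b_k$ and $b_{k+1}$ vary, and $B[h,h]\le C|h|^2$.

For any $h$ with $|h|\le1$, the convexity of $\rr_k$ and the inequality $\psi'\le0$ give
\begin{align*}
B[h,h]\le{}&\frac1{R^2}\Bigl(\varphi''(\rho_{k+1})\langle D\rr_{k+1},h\rangle^2+18\cdot\one{\rho_k<1}-\gamma_1''(x_k/R)h_k^2\Bigr)\\
&+\frac2RD^2\rr_{k+1}[h,h]+\frac CR.
\end{align*}
For $h=e_k$, the terms with $\rr_{k+1}$ vanish. We have $\gamma_1''=60$ on the support of $\kappa$, and $\kappa(x_k/R)=1$ if $\rho_k<1$. Thus
$$\kappa(x_k/R)^2B[e_k,e_k]\le-\frac{42}{R^2}\one{\rho_k<1}+\frac CR.$$
For $h=v_k(x)$, we have $h_k=0$, and $D^2\rr_{k+1}[h,h]\le\eta$ by \eqref{eq:rr}. If $r_{k+1}\ge\eta$, then $\langle D\rr_{k+1},h\rangle^2\ge1/2$. Moreover $\varphi''(\rho_{k+1})\le-e^{-183}$. Adding the two bounds, we get, with $c_0=e^{-183}/2$,
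$$\kappa(x_k/R)^2B[e_k,e_k]+B[v_k,v_k]\le-\frac{c_0}{R^2}\one{r_{k+1}\ge\eta}+\frac CR.$$

By Lemma \ref{lem:structure}$(a)$, the terms in \eqref{eq:Gstar} use distinct vectors $e'_i$. The active indices other than $k$ have total weight $1-w_k$, and $\|B\|\le K$. So, for every $g\in\LL$ with $\|g-G^*(x)\|\le\epsilon$,
\begin{equation}\label{eq:trace}
\sum_iB[ge'_i,ge'_i]\le-\frac{c_0a^2}{R^2}\one{r_{k+1}\ge\eta}+\frac CR+K(1-w_k+\epsilon).
\end{equation}

For two continuous semimartingales, Tanaka's formula shows that $d(Y\wedge Y')$ equals $\one{Y\le Y'}dY+\one{Y>Y'}dY'$ minus a nonnegative measure. Along a compact piece of path, only finitely many indices are minimizers. By induction and localization,
$$s(X_\zeta)-s(X_0)\le\sum_k\int_0^\zeta\one{k(X_t)=k}\,ds_k(X_t).$$
We insert \eqref{eq:dsk}, drop the local times and take expectations. The stochastic integral has a bounded integrand, and $|\langle Ds_k,f\rangle|\le C/R$. Since $s$ takes its values in $[-181,2]$, \eqref{eq:trace} and Lemma \ref{lem:ties} give
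$$\frac{c_0a^2}{2R^2}\,\E\int_0^\zeta\one{r_{k(X_t)+1}(X_t)\ge\eta}\,dt\le183+\frac CR+K(\tau+\epsilon).$$
This is the required bound.
\fin

\subsection*{Two lemmas for Lipschitz noise}
The following field makes all the tails unstable at once, in the spirit of the examples in \cite{Yor,Shk}.

\begin{lem}\label{lem:field}\titre{An unstable vector field}
There is a mapping $V:H\to H$, bounded by $5$ and satisfying an estimate of the form \eqref{eq:loglip}, such that, for all $u\in H$ and $k\ge1$, we have $V(u)_k\ge2^{-k}$ and
$$V(u)_k\ge\frac{i(i-1)}2\,u_k^+\qquad\text{whenever $i\ge2$ and $r_k(u)\le2^{1-i}$}.$$
\end{lem}
\preuv{Proof}
Let $\theta(r)=\min(1,(2-r)^+)$. For $\lambda>0$, define $\Theta_\lambda$ by $\Theta_\lambda(u)_k=u_k\,\theta(r_k(u)/\lambda)$. Then $|\Theta_\lambda|\le2\lambda$.

Let $h=|u-u'|\le\lambda$. The factors $\theta(r_k(u)/\lambda)$ and $\theta(r_k(u')/\lambda)$ differ by at most $h/\lambda$, and they differ only if $r_k(u')\le3\lambda$. So $|\Theta_\lambda(u)-\Theta_\lambda(u')|\le4h$. In all cases, this difference is at most $4\min(h,\lambda)$.

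Let $u^+$ be the vector with coordinates $u_k^+$, and put
$$V(u)=\sum_{k\ge1}2^{-k}e_k+\sum_{l\ge1}l\,\Theta_{2^{-l}}(u^+).$$
Then $|V|\le5$, and $V$ has the modulus $4\sum_ll\min(h,2^{-l})=O(h\log^2h)$. The last assertion follows by keeping the terms with $l\le i-1$.
\fin

\begin{lem}\label{lem:tight}
Let $S$ be a $C_0$-semigroup, $Q$ a bounded operator on $H$, $\KK\subset H$ a compact set, $\mu$ a probability on $C([0,T];H)$, and $G:H\to\LL$ a bounded Lipschitz mapping. Consider, on all stochastic bases, the predictable solutions $Y$ to
\begin{equation}\label{eq:Y}
Y_t=Z_t+Y^0_t+\int_0^tS(t-s)G(Y_s)\,dW_s,
\end{equation}
where $Z$ is a continuous adapted process with law $\mu$ and $Y^0$ is a predictable process with values in $\KK$. Then, uniformly over these solutions,
\begin{equation}\label{eq:smalltail}
\lim_{k\to\infty}\E\int_0^T\sup_{t\le T}\|\pi_kQS(t)G(Y_s)\|^2\,ds=0.
\end{equation}
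\end{lem}
\preuv{Proof}
Call a family of processes tight if their distributions under $dt\otimes\P$ are uniformly tight on $H$. When $x$ ranges over a compact set and $t\le T$, the operators $QS(t)G(x)$ range over a compact subset of $\LL$. As $G$ is bounded, \eqref{eq:smalltail} holds uniformly over any tight family.

Take $Q=\mathrm{Id}$ and use It\^o's isometry. For $Y$ in a tight family, the stochastic convolutions of $G(Y)$ have bounded second moments and uniformly small tails, so they form a tight family. The processes $Z+Y^0$ form a tight family too. By induction, so do the Picard iterates of \eqref{eq:Y} of any given order. The differences between these iterates and the solutions tend to $0$ in $L^2(dt\otimes\P)$, at a rate which depends only on $S$, $G$ and $T$. Hence the solutions form a tight family.
\fin

\section{Proof of the main results}\label{sect:proofs}
\preuv{Proof of Theorem \ref{theo:main}}
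Let $\GG_\omega$ be the intersection of the interiors of the sets $\PP_j$. By Lemma \ref{lem:limit} and Baire's theorem, it suffices to show that each of these interiors is dense.

Fix $j$, $G\in\GG$ and $a\in(0,1]$. The coefficient $G^*$ of \eqref{eq:Gstar} belongs to $\GG$ and lies within $3a$ of $G$. We shall choose $R,\eta,\tau,\epsilon$ so that every $G'\in\GG$ with $\|G'-G^*\|_\infty\le\epsilon/2$ belongs to $\PP_j$.

Let $F$ be of size $(L,j)$, and let $(X^m)$ be an approximating sequence for $(F,G')$, with initial condition $\xi$. Take $m$ such that $1/m\le\min(\eta,\epsilon/2)$. Write $X=X^m$ and
$$\zeta=T\wedge\inf\{t;\ |X_t|\ge L\}.$$
Then \eqref{eq:ito} holds with $f_t=F_m(t,X_t)$. The integers $n_i$ chosen below depend on $F$, $L$ and the approximating sequence, but not on $m$.

\step{First step: the drift of a remote tail.}
Let $n$ be given, and let $n'$ be as in Lemma \ref{lem:structure}$(b)$. For $r\in\{\eta,183R\}$, the set
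$$B_r=\{|z|\le L+1,\ r_{n'}(z)\le2r\}$$
satisfies $\chi(B_r)\le2r$. Let $\alpha_N(t)$ be the supremum of
$$\bigl(|\pi_N\phi_{m',i}(t)|-j\omega(2r)\bigr)^+$$
over these two values of $r$ and over all pairs $(m',i)$ such that $z_{m',i}\in B_r$. This function is measurable and bounded by $j$. By $(iii)$ and \eqref{eq:chi}, it tends to $0$ for each $t$ as $N\to\infty$. Thus $\int_0^T\alpha_N\,dt\to0$.

Let $N\ge n'$, $|x|\le L$ and $r_n(x)\le2\ell$. Then $k(x)<n'$, so $r_{n'}(x)\le r_{k(x)+1}(x)\le183R$. The centres which contribute to $F_m(t,x)$ are within $\eta$ of $x$. They therefore lie in $B_{183R}$, and even in $B_\eta$ if $r_{k(x)+1}(x)<\eta$. This gives
$$|\pi_NF_m(t,x)|\le\alpha_N(t)+j\omega(2\eta)+j\omega(366R)\one{r_{k(x)+1}(x)\ge\eta}.$$

By Lemma \ref{lem:structure}$(c)$ and \eqref{eq:rr}, the second order term in It\^o's formula for $\rr_N(X)$ is at most $\eta+K\epsilon$ at such a point $x$. Hence, as long as $t<\zeta$ and $r_n(X_t)\le2\ell$, the process $\rr_N(X_t)$ has a martingale part with bounded integrand, and its drift is at most $\alpha_N(t)+J_t$, where
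$$J_t=j\omega(2\eta)+\eta+K\epsilon+j\omega(366R)\one{r_{k(X_t)+1}(X_t)\ge\eta}.$$
By Lemma \ref{lem:stick},
\begin{equation}\label{eq:J}
\E\int_0^\zeta J_t\,dt\le CR\,\omega(366R)+C(\eta+\omega(2\eta))+K(\tau+\epsilon).
\end{equation}

\step{Second step: following a moving tail.}
Let $\Omega_0=\{|\xi|<L\}$. Choose $n_0$ such that $\E[\rr_{n_0}(\xi);\Omega_0]\le\eta$. Given $n_i$, apply the first step with $n=n_i$. Let $n_{i+1}$ be a value of $N\ge n'$ for which $\int_0^T\alpha_N\,dt\le2^{-i}\eta$. Define
\begin{gather*}
\sigma_0=0,\qquad\sigma_{i+1}=\zeta\wedge\inf\{t\ge\sigma_i;\ |X_t-X_{\sigma_i}|\ge\ell\},\\
i^*=\inf\{i\ge0;\ r_{n_i}(X_{\sigma_i})>\ell\}.
\end{gather*}
If $i<i^*$, then $r_{n_i}(X_t)\le2\ell$ on $[\sigma_i,\sigma_{i+1}]$. The event $\Omega_0\cap\{i<i^*\}$ is known at time $\sigma_i$, and $\rr_{n_{i+1}}\le\rr_{n_i}$. So the first step gives
$$\E\bigl[\rr_{n_{i+1}}(X_{\sigma_{i+1}})-\rr_{n_i}(X_{\sigma_i});\ \Omega_0\cap\{i<i^*\}\bigr]\le2^{-i}\eta+\E\int_{\sigma_i}^{\sigma_{i+1}}J_t\,dt.$$
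We sum these inequalities over $i<M$ and let $M\to\infty$. Since the sum telescopes and $\rr_{n_{i^*}}(X_{\sigma_{i^*}})>\ell$, we obtain
$$\ell\,\P(\Omega_0\cap\{i^*<\infty\})\le3\eta+\E\int_0^\zeta J_t\,dt.$$
As $\ell=R/400$, \eqref{eq:J} yields
$$\P(\Omega_0\cap\{i^*<\infty\})\le C\omega(366R)+C\,\frac{\eta+\omega(2\eta)}R+K(\tau+\epsilon).$$
We now choose $R$, then $\eta$, then $\tau$ and $\epsilon$, so that the right hand side is at most $1/(2j)$. These choices do not depend on $G'$, $F$, $L$ or the approximating sequence.

\step{Third step: conclusion.}
By \eqref{eq:ito} and It\^o's isometry, $\E\sum_i|X_{\sigma_{i+1}}-X_{\sigma_i}|^2\le C$. Hence $\P(\sigma_i<\zeta)\le C/(i\ell^2)$. Fix $i_0$, independent of $m$, for which this bound is at most $1/(2j)$.

Suppose that $\sup_t|X_t|<L$, $i^*=\infty$ and $\sigma_{i_0}=\zeta$. Then the intervals $[\sigma_i,\sigma_{i+1}]$, $i<i_0$, cover $[0,T]$, and so
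$$\sup_tr_{n_{i_0}}(X_t)\le2\ell\le1/j.$$
This proves \eqref{eq:Pj} with $n=n_{i_0}$. Thus $G'\in\PP_j$.
\fin

\preuv{Proof of Corollary \ref{cor:holder}}
Take $\omega(r)=\sum_{n\ge1}2^{-n}\min(r^{1/n},1)$. Every drift considered in the statement satisfies \HF. Since $\Sigma\in\GG$ and $\GG_\omega$ is dense, Theorem \ref{theo:main} applies.
\fin

\preuv{Proof of Corollary \ref{cor:group}}
Let $M$ be a bound for the operator norm of $S(t)$, $|t|\le T$, and put $\omega'(r)=\omega(Mr)$. If $F$ satisfies \HF, then $\widetilde F(t,y)=S(-t)F(t,S(t)y)$ satisfies the same hypothesis with the modulus $\omega'$. For $G\in\GG_{\omega'}$, let $Y$ be a weak solution to $dY_t\in\widetilde F(t,Y_t)\,dt+G(Y_t)\,dW_t$. Then $X_t=S(t)Y_t$ is the required weak mild solution.
\fin

\preuv{Proof of Theorem \ref{theo:neg}}
\step{First step: construction of the drift.}
If $S(t)$ is not compact, neither is $S(t')$ for $t'<t$. So we may fix $t_0\in(0,T]$ such that $S(t_0)$ is not compact. This operator is bounded below on some infinite dimensional closed subspace. Hence there are bounded operators $J_0$ and $Q_0$ on $H$ such that $Q_0S(t_0)J_0=\mathrm{Id}$.

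Let $G^L$ be the composition of $G$ with the projection onto the ball of centre $0$ and radius $L$. We choose $k_1<k_2<\cdots$ inductively. Given $k_1,\dots,k_{n-1}$, the set
$$\KK_n=\Bigl\{S(t)J_0\sum_{i<n}c_ie_{k_i};\ 0\le t\le T,\ |c_i|\le5T\Bigr\}$$
is compact. By Lemma \ref{lem:tight}, we can take $k_n$ so large that
\begin{equation}\label{eq:kn1}
\E\int_0^{t_0}\|\pi_{k_n}Q_0S(t_0-s)G^L(Y_s)\|^2\,ds\le16^{-n}
\end{equation}
for every integer $L\le n$ and every solution $Y$ to \eqref{eq:Y} with $G^L$ and $\KK_n$ in place of $G$ and $\KK$. We may also require
\begin{equation}\label{eq:kn2}
\P\Bigl(\sup_{t\le t_0}|\pi_{k_n}Q_0S(t_0-t)Z_t|>4^{-n}\Bigr)\le2^{-n}.
\end{equation}
Define bounded operators $J$ and $Q$ by $Je_n=J_0e_{k_n}$ and $(Qx)_n=(Q_0x)_{k_n}$. Then $QS(t_0)J=\mathrm{Id}$ and $|\pi_nQx|\le|\pi_{k_n}Q_0x|$. With $V$ as in Lemma \ref{lem:field}, put
$$F(t,x)=S(t)J\,V\bigl(QS(t_0-t)x\bigr)\qquad(t\le t_0),$$
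and $F(t,x)=F(t_0,x)$ for $t\ge t_0$. This mapping is bounded and continuous, and it satisfies \eqref{eq:loglip}.

\step{Second step: the tails of the noise.}
Suppose that \eqref{eq:local} holds with $\P(\zeta>0)>0$. After decreasing $\zeta$, we may assume that $\zeta\le t_0$ and that $|X_t|\le L$ for $t<\zeta$, where $L$ is an integer. For $t\le t_0$, put $u_t=QS(t_0-t)X_t$, $\widetilde Z_t=QS(t_0-t)Z_t$ and
$$y_t=\int_0^{t\wedge\zeta}V(u_s)\,ds,\qquad M_t=\int_0^{t\wedge\zeta}QS(t_0-s)G(X_s)\,dW_s.$$
On $[0,\zeta]$, the drift term of \eqref{eq:local} equals $S(t)Jy_t$, and $u=y+M+\widetilde Z$.

Fix $n\ge L$ and put $\varrho_t=|\pi_ny_t|$. Let $Y$ solve \eqref{eq:Y} with the coefficient $G^L$ and with $Y^0_t=S(t)J(y_t-\pi_ny_t)\in\KK_n$, where $y$ is extended by a constant after $t_0$. In the rest of this proof, $c$ denotes constants which depend only on $S,J,Q,G$ and $T$. For a stopping time $\nu\le\zeta$, the bounded function $d(t)=\E[|X_t-Y_t|^2;\ t<\nu]$ satisfies
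$$d(t)\le c\,\E[\varrho_t^2;\ t<\nu]+c\int_0^td(s)\,ds.$$
Gronwall's lemma gives $\int_0^{t_0}d(t)\,dt\le c\,\E\int_0^\nu\varrho_t^2\,dt$. Combining this with \eqref{eq:kn1}, we get
\begin{equation}\label{eq:M}
\E|\pi_nM_\nu|^2\le2\cdot16^{-n}+c\,\E\int_0^\nu\varrho_t^2\,dt.
\end{equation}

\step{Third step: every tail reaches a fixed size.}
Fix an integer $p\ge2$ and assume that $n\ge p+2$. The coordinates of $y$ are nonnegative and nondecreasing, so $\varrho$ is nondecreasing. For $p\le i\le n+p$, let
$$\tau_i=\zeta\wedge\inf\{t;\ \varrho_t\ge2^{-i}\}.$$
Since $\varrho_t\ge2^{-n}t$ on $[0,\zeta]$, we have $\tau_{n+p}\le2^{-p}$. Let
$$\sigma=\zeta\wedge\inf\bigl\{t\ge\tau_{n+p};\ |\pi_n(M_t+\widetilde Z_t)|>\varrho_t/2\bigr\}.$$

Let $p\le i<n+p$ and $\tau_{i+1}<t<\tau_i\wedge\sigma$. Then $2^{-i-1}\le\varrho_t\le2^{-i}$ and $|\pi_n(u_t-y_t)|\le\varrho_t/2$. In particular $r_n(u_t)\le2^{1-i}$, and Lemma \ref{lem:field} gives
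$$\varrho_t\varrho'_t=\langle V(u_t),\pi_ny_t\rangle\ge\frac{i(i-1)}2\langle u_t,\pi_ny_t\rangle\ge\frac{i(i-1)}4\varrho_t^2.$$
So this time interval has length at most $3/(i(i-1))$. It follows that
\begin{equation}\label{eq:fast}
\tau_p\wedge\sigma\le2^{-p}+\frac3{p-1},\qquad
\int_0^{\tau_i\wedge\sigma}\varrho_t^2\,dt\le2^{-p}4^{-n-p}+\frac{4\cdot4^{-i}}{i(i-1)}.
\end{equation}

If $\sigma<\tau_p$, then $\tau_{i+1}\le\sigma<\tau_i$ for some $i$ with $p\le i<n+p$, and $|\pi_n(M_\sigma+\widetilde Z_\sigma)|\ge2^{-i-2}$. Outside the event in \eqref{eq:kn2}, this forces $|\pi_nM_{\tau_i\wedge\sigma}|\ge2^{-i-3}$, because $4^{-n}\le2^{-i-3}$. By Chebyshev's inequality, \eqref{eq:M} and \eqref{eq:fast},
$$\P(\sigma<\tau_p)\le2^{-n}+c\,\bigl(4^{p-n}+1/p\bigr).$$

On the other hand, $y_\zeta$ belongs to $H$. So $|\pi_ny_\zeta|\to0$ a.s., and $\P(\tau_p<\zeta)\to0$ as $n\to\infty$. When $\sigma\ge\tau_p=\zeta$, the first inequality in \eqref{eq:fast} is a bound on $\zeta$. Letting $n\to\infty$, we obtain
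$$\P\Bigl(\zeta>2^{-p}+\frac3{p-1}\Bigr)\le\frac cp.$$
Letting $p\to\infty$ gives $\zeta=0$ a.s., a contradiction.
\fin

\preuv{Proof of Corollary \ref{cor:iff}}
Necessity is Theorem \ref{theo:neg} with $Z_t=S(t)x_0$. For sufficiency we use the theorem of \cite{GG} (see also \cite[Chapter 8]{DZ}): if $S(t)$ is compact for all $t>0$, and if the drift and the $\LL$-valued noise coefficient are continuous with linear growth, then a weak mild solution exists from every point. A time dependent drift is handled by adding time as a coordinate.
\fin

\begin{remark}\em
Take $\omega(r)=\sqrt r$. By Theorem \ref{theo:neg} with $S(t)=\mathrm{Id}$, the residual set $\GG_\omega$ contains no Lipschitz mapping. In the proof of Theorem \ref{theo:main}, the modulus enters only through the choice of $R$ and $\eta$. We do not know whether a single bounded continuous $G$ can give existence for all bounded continuous drifts.
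\end{remark}

\begin{thebibliography}{99}
\bibitem{AKPRS} R.~R. Akhmerov, M.~I. Kamenski\u\i, A.~S. Potapov, A.~E. Rodkina and B.~N. Sadovski\u\i. {\em Measures of noncompactness and condensing operators}. Birkh\"auser, 1992.
\bibitem{ABC} L. Angelini, I. Benedetti and A. Cretarola. Existence of nonnegative mild solutions of stochastic evolution inclusions via weak topology. arXiv:2508.17287.
\bibitem{ABGS} L. Anzeletti, O. Butkovsky, M. Gerencs\'er and A. Shaposhnikov. Uniqueness for stochastic differential equations in Hilbert spaces with irregular drift. arXiv:2512.25003.
\bibitem{AMR} J.~A.~D. Appleby, X. Mao and A. Rodkina. Stabilization and destabilization of nonlinear differential equations by noise. {\em IEEE Trans. Automat. Control} 53 (2008), 683--691.
\bibitem{BMX} M. Bagnara, M. Maurelli and F. Xu. No blow-up by nonlinear It\^o noise for the Euler equations. {\em Electron. J. Probab.} 30 (2025).
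\bibitem{Bog} V.~I. Bogachev. Deterministic and stochastic differential equations in infinite-dimensional spaces. {\em Acta Appl. Math.} 40 (1995), 25--93.
\bibitem{CMG} A. Chojnowska-Michalik and B. Go\l dys. Existence, uniqueness and invariant measures for stochastic semilinear equations on Hilbert spaces. {\em Probab. Theory Related Fields} 102 (1995), 331--356.
\bibitem{DFPR} G. Da Prato, F. Flandoli, E. Priola and M. R\"ockner. Strong uniqueness for stochastic evolution equations in Hilbert spaces perturbed by a bounded measurable drift. {\em Ann. Probab.} 41 (2013), 3306--3344.
\bibitem{DF} G. Da Prato and H. Frankowska. A stochastic Filippov theorem. {\em Stochastic Anal. Appl.} 12 (1994), 409--426.
\bibitem{DZ} G. Da Prato and J. Zabczyk. {\em Stochastic equations in infinite dimensions}. Cambridge University Press, 1992.
\bibitem{Die} J. Dieudonn\'e. Deux exemples singuliers d'\'equations diff\'erentielles. {\em Acta Sci. Math. Szeged} 12 (1950), 38--40.
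\bibitem{GG} D. G\k{a}tarek and B. Go\l dys. On weak solutions of stochastic equations in Hilbert spaces. {\em Stochastics Stochastics Rep.} 46 (1994), 41--51.
\bibitem{God} A.~N. Godunov. Peano's theorem in Banach spaces. {\em Funct. Anal. Appl.} 9 (1975), 53--55.
\bibitem{Heu} A.~J. Heunis. On the prevalence of stochastic differential equations with unique strong solutions. {\em Ann. Probab.} 14 (1986), 653--662.
\bibitem{JKR} A. Jakubowski, M. Kamenski\u\i\ and P. Raynaud de Fitte. Existence of weak solutions to stochastic evolution inclusions. arXiv:math/0407512.
\bibitem{LY} A. Lasota and J.~A. Yorke. The generic property of existence of solutions of differential equations in Banach space. {\em J. Differential Equations} 13 (1973), 1--12.
\bibitem{Paz} A. Pazy. A class of semi-linear equations of evolution. {\em Israel J. Math.} 20 (1975), 23--36.
\bibitem{RY} D. Revuz and M. Yor. {\em Continuous martingales and Brownian motion}. Third edition, Springer, 1999.
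\bibitem{Shk} S. Shkarin. On Osgood theorem in Banach spaces. {\em Math. Nachr.} 257 (2003), 87--98.
\bibitem{Yor} J.~A. Yorke. A continuous differential equation in Hilbert space without existence. {\em Funkcial. Ekvac.} 13 (1970), 19--21.
\end{thebibliography}
\end{document}
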